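\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\oO}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\one}{\mathbf 1}

\title{An Integral Test for Pathwise Uniqueness\\
of Diffusions with Boundary Degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study It\^o equations whose normal noise vanishes at the boundary more
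slowly than the square root of the distance. We show that pathwise uniqueness
fails for every exponent below $1/2$, which answers a question of DeBlassie.
For the isotropic equation in a ball we obtain a necessary and sufficient
condition. It takes different forms in dimension one, two, and at least three.
The condition involves a change of variable in the normal direction only.
\end{abstract}

\section{Introduction}\label{sec-I}
This paper asks how slowly the noise of a diffusion may vanish at the boundary
of its state space before pathwise uniqueness is lost.

Let $\Omega$ be a bounded smooth domain in $\R^n$, $n\ge1$, and
$\rho:=\operatorname{dist}(\cdot,\pO)$. Given $\sigma\in C(\oO,\R^{n\times d})$
and $b\in C(\oO,\R^n)$, we consider
\begin{equation}\label{I.sde}
dX=\sigma(X)\,dB+b(X)\,dt,
\end{equation}
where $B$ is a $d$-dimensional Brownian motion. Solutions are weak solutions
with values in $\oO$. A \emph{pair} $(X,\tX)$ consists of two solutions on one
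filtered probability space, driven by the same $B$. \emph{Pathwise uniqueness}
means that $X=\tX$ a.s.\ for every pair with $X_0=\tX_0$. A solution is
\emph{strong} if it is adapted to the completed filtration of $B$.

Near $\pO$, the process $\rho(X)$ has the variance and the drift
$$
a:=|\sigma^\top\nabla\rho|^2,\qquad
\beta:=b\cdot\nabla\rho+\tfrac12\,\sigma\sigma^\top:\nabla^2\rho.
$$
We assume
\begin{equation}\label{I.inv}
a=0\quad\text{and}\quad\beta>0\quad\text{on }\pO.
\end{equation}
Then a solution exists for each initial point (see Section~\ref{sec-P}).

The decay of $a$ is measured by a \emph{singularity function}, that is, by
$R\in C([0,1])$ with $R(0)=0$ and $R>0$ on $(0,1]$. We set
$$
s(y):=\int_y^1\frac{dz}{R(z)}.
$$
Following Amann \cite{Ama20}, we call $R$ \emph{strong} if $s(0)=\infty$.
Otherwise it is \emph{weak}.

\begin{theorem}\label{thm-I.W}
Let \eqref{I.inv} hold. Suppose $a\ge R(\rho)$ near $\pO$ for a weak
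singularity function $R$. Then, for each $x_0\in\pO$, there is a pair with
$X_0=\tX_0=x_0$ and $\PP(X\ne\tX)>0$.
\end{theorem}
\begin{proof}
See Section~\ref{sec-W}.
\end{proof}

DeBlassie \cite[Sections 1 and 5]{DeB04} asked whether pathwise uniqueness
holds for
\begin{equation}\label{I.DB}
dX=(1-|X|^2)^r\gamma(|X|)\,dB-g(|X|)X\,dt
\end{equation}
in the closed unit ball if $0<r<1/2$. The answer is negative.

\begin{corollary}\label{cor-I.DB}
Suppose $0<r<1/2$ and $\gamma,g\in C([0,1],(0,\infty))$. Then pathwise
uniqueness fails for \eqref{I.DB}, in every dimension and from every initial
point. If $n\ge2$, then \eqref{I.DB} has no strong solution.
\end{corollary}

One might expect pathwise uniqueness whenever $R$ is strong, since this is the
condition of Yamada and Watanabe \cite{YW71}. This is false for $n\ge2$. To
locate the true borderline, we fix $c>0$ and consider
\begin{equation}\label{I.ball}
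dX=\sqrt{R(1-|X|)}\,dB-cX\,dt
\end{equation}
in the closed unit ball of $\R^n$. We say that a singularity function
$R\in C^1((0,1])$ is \emph{admissible} if, for some $\alpha>0$,
$$
\alpha\le\frac{yR'(y)}{R(y)}\le1\quad\text{for small }y,
\qquad \lim_{y\to0}\frac{R(y)}y=\infty.
$$
Put
$$
W(y):=1+\int_y^1e^{-2cs(z)}\,\frac{dz}z,
\qquad
R_n:=
\begin{cases}
R,&n=1,\\
RW/(1+s),&n=2,\\
RW,&n\ge3.
\end{cases}
$$
Our main result is the following test.

\begin{theorem}\label{thm-I.T}
Let $R$ be admissible and $c>0$. Then pathwise uniqueness holds for
\eqref{I.ball} iff
\begin{equation}\label{I.test}
\int_0^1\frac{dy}{R_n(y)}=\infty.
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec-U}.
\end{proof}

\begin{examples}\label{exa-I}
We write $u:=\log(1/y)$ and prescribe $R$ for small $y$. By $f\sim g$ we mean
that $f/g$ and $g/f$ are bounded.

(a) Let $R=yu^\kappa$ with $\kappa>0$. If $\kappa<1$, then $R$ is strong and
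$W$ is bounded, so pathwise uniqueness holds for all $c$ and $n$. If
$\kappa>1$, then $R$ is weak, so it always fails.

(b) Let $R=y\log(1/y)$. Then $s=\log u+O(1)$. Hence $W\sim e^{(1-2c)s}$ for
$c<1/2$, $W\sim s$ for $c=1/2$, and $W\sim1$ for $c>1/2$. For $n=1$, pathwise
uniqueness holds for all $c$. For $n\ge2$, it holds iff $c\ge1/2$.

(c) Let $R=yu(1+1/\log u)$ and $c=1/2$. Then $s=\log u-\log\log u+O(1)$ and
$W\sim s^2$. Pathwise uniqueness holds for $n\le2$ and fails for $n\ge3$.\qed
\end{examples}

\begin{remarks}
(a) If $n\ge2$, $R$ is strong, and \eqref{I.test} fails, then we construct a
pair which starts from a single boundary point and almost surely separates at
once.

(b) Theorem~\ref{thm-I.W} allows tangential noise on $\pO$ and needs only
continuous coefficients. Theorem~\ref{thm-I.T} uses the special form of
\eqref{I.ball}, and we do not claim it for other domains. The square root
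itself, $R(y)=y$, is not admissible and is not treated here.\qed
\end{remarks}

The notion of a singularity function is taken from Amann's work \cite{Ama20} on degenerate parabolic
equations. He replaces the metric of a collar by $dy^2/R^2\oplus g_{\pO}$,
leaving the tangential part unchanged. For strong $R$, the coordinate $s$ turns
the collar into a cylindrical end, on which the degenerate problem is uniformly
regular. Our estimates can be interpreted in this geometry in two
ways. In the coordinate $s$ the invariant density of $\rho(X)$ is comparable to
$e^{-2cs}$, and all our cut-offs are equally spaced in $s$. The two members of a
pair are compared on a second cylinder, with metric $dy^2/y^2\oplus g_{\pO}$.
There their relative normal motion is nondegenerate, uniformly up to the boundary
(Lemma~\ref{lem-C.g}(iii)). Thus an angular gap between the solutions produces a
normal gap at every depth of the cylinder. The function $W$ adds up these
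contributions.

Earlier work in several dimensions concerns noise which vanishes at least as
fast as a square root. Swart \cite{Swa02} proved pathwise uniqueness for a
special case of \eqref{I.DB} with $r=1/2$. DeBlassie \cite{DeB04} obtained it
for $r=1/2$, Lipschitz $\gamma$ and $g$, and $g(1)/\gamma^2(1)>\sqrt2-1$. He
also discussed $r>1/2$ and proved uniqueness in law for $r<1/2$. Both authors
add to the Euclidean distance a difference of powers of $1-|X|^2$, which is
already a modification in the normal direction. Larsson and Pulido \cite{LP17}
admit tangential noise. Recent results on square root noise in orthants and
simplices are due to Xiong and Xu \cite{XX26} and to Guasoni and Mayerhofer
\cite{GM26}. The general criteria of Watanabe and Yamada \cite{WY71} require an
almost Lipschitz $\sigma$ and do not apply to \eqref{I.ball}. The special role
of the plane for scalar $\sigma$ goes back to their paper.

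The closest relatives of Theorem~\ref{thm-I.W} are one-dimensional. The equation
of sticky Brownian motion has no strong solution, see Chitashvili \cite{Chi97},
Warren \cite{War97}, Bass \cite{Bas14}, and Engelbert and Peskir \cite{EP14}.
In view of these papers, the case $n=1$ of Theorem~\ref{thm-I.W} may be known
to experts. Bass, Burdzy, and Chen \cite{BBC07} recover uniqueness for
$dX=|X|^r\,dB$ among solutions which spend no time at zero. The idea of feeding
two copies with separate small impulses comes from the work of Burdzy, Mueller,
and Perkins \cite{BMP10} and of Chen \cite{Che15} on stochastic heat equations.
We know of no earlier answer to DeBlassie's question, and of no earlier
necessary and sufficient condition for \eqref{I.ball} with $n\ge2$.

Section~\ref{sec-P} collects facts on pairs. Weak singularities are treated in
Section~\ref{sec-W}. Section~\ref{sec-C} describes the cylindrical end, and
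Section~\ref{sec-D} splits the motion of a pair into dyadic stages. The last two
sections prove the necessity and the sufficiency of \eqref{I.test}.

\section{Pairs of Solutions}\label{sec-P}
Let $\sigma_j$ be the columns of $\sigma$ and $K:=\oO\times\oO$. For
$f\in C^2(\R^{2n})$ and $(x,\tilde x)\in K$ set
$$
\cG f:=\frac12\sum_j\nabla^2f\,\bigl[(\sigma_j(x),\sigma_j(\tilde x))\bigr]^2
+\bigl(b(x),b(\tilde x)\bigr)\cdot\nabla f.
$$
We use the following standard facts \cite[Sections 3.10, 4.5, and 5.3]{EK86}.
\begin{itemize}
\item[(P1)] Up to an enlargement of the probability space, the pairs are the
$K$-valued solutions of the martingale problem for $\cG$.
\item[(P2)] Suppose a linear operator from $C^2(\R^{2n})$ into $C(K)$
annihilates constants and satisfies the positive maximum principle on $K$. Then
its martingale problem has a c\`adl\`ag solution from each point of $K$.
\item[(P3)] Suppose $\cG_jf\to\cG f$ uniformly on $K$ for each $f$. Let $Z_j$
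solve the martingale problem for $\cG_j$, with $Z_j(0)\to z$ and with jumps
tending to zero uniformly. Then a subsequence converges in law to a pair
starting at $z$.
\end{itemize}

\begin{lemma}\label{lem-P}
If $a=0$ and $\beta\ge0$ on $\pO$, then $\cG$ satisfies the positive maximum
principle on $K$.
\end{lemma}
\begin{proof}
Let $f$ attain its maximum over $K$ at $(x,\tilde x)$. There are
$\mu,\tilde\mu\ge0$, vanishing if the corresponding point is interior, such that
$h:=f+\mu\rho(x)+\tilde\mu\rho(\tilde x)$ is critical there. Let $\Sigma$ be the
product of factors $\Omega$ or $\pO$ which contains $(x,\tilde x)$. Since $h=f$
on $\Sigma$, the Hessian of $h$ is nonpositive on the tangent space of $\Sigma$.
This space contains each $(\sigma_j(x),\sigma_j(\tilde x))$. Hence
$\cG f=\cG h-\mu\beta(x)-\tilde\mu\beta(\tilde x)\le0$.
\end{proof}

In particular, \eqref{I.inv} guarantees a pair from each point of $K$.

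\section{Weak Singularities}\label{sec-W}
Let the hypotheses of Theorem~\ref{thm-I.W} hold. Fix $y_0\le1/3$ such that
$\{\rho\le3y_0\}$ is a normal collar on which $a\ge R(\rho)$ and
$0<\beta_0\le\beta\le\beta_1$. Put $v:=\chi(\rho)\beta\nabla\rho$, where
$\chi$ is continuous, $0\le\chi\le1$, $\chi=1$ on $[0,y_0]$, and $\chi=0$ beyond
$2y_0$. For $0<\ve\le y_0/\beta_1$ define
\begin{align*}
\cG_\ve f:=\cG f
&+\ve^{-1}\bigl(f(x+\ve v(x),\tilde x)-f\bigr)-v(x)\cdot\nabla_xf\\
&+\ve^{-1}\bigl(f(x,\tilde x+\ve v(\tilde x))-f\bigr)
-v(\tilde x)\cdot\nabla_{\tilde x}f.
\end{align*}
Thus the normal drift is replaced by independent small jumps.
Lemma~\ref{lem-P}, applied to the drift $b-v$, and (P2) provide a solution
$(X,\tX)=(X^\ve,\tX^\ve)$ for $\cG_\ve$ which starts at $(x_0,x_0)$. We set
$Y:=\rho(X)$, $\tY:=\rho(\tX)$, $\Delta:=Y-\tY$, and
$$
\zeta:=1\wedge\inf\{\,t\ ;\ Y_t\vee\tY_t\ge y_0\,\}.
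$$
Then $Y,\tY\le2y_0$ on $[0,\zeta]$. If $y=\rho(x)\le y_0$ and $\phi$ is $C^2$,
then
\begin{equation}\label{W.G}
\cG_\ve\phi(\rho(x))=\tfrac12a(x)\phi''(y)
+\ve^{-1}\bigl(\phi(y+\ve\beta(x))-\phi(y)\bigr).
\end{equation}
The choice $\phi(y)=y$ gives $\PP(\zeta\le t)\le2\beta_1t/y_0$ for $t<1$. Hence
$\E\zeta$ is bounded away from zero, independently of $\ve$.

\begin{lemma}\label{lem-W}
For $0<\eta<y_0$,
\begin{align*}
{\rm(i)}\quad&\E\int_0^\zeta\one_{Y=0}\,dt\ge e^{-2\beta_1s(0)}\,\E\zeta;\\
{\rm(ii)}\quad&\E\int_0^\zeta\one_{0<\tY<\eta}\,dt
\le4y_0\int_0^\eta\frac{dy}{R(y)};\\
{\rm(iii)}\quad&2\beta_0\,\E\int_0^\zeta\one_{\Delta=0}\,dt
\le\E|\Delta_\zeta|+\E\int_0^\zeta|\beta(X)-\beta(\tX)|\,dt.
\end{align*}
\end{lemma}
\begin{proof}
(i) Let $h\in C([0,2y_0])$ satisfy $0\le h\le1/R$, with $h=1/R$ on
$[\iota,2y_0]$ for a small $\iota>0$. Define $\phi$ by $\phi(0)=0$ and
$1+\phi'(y)=\exp\bigl(2\beta_1\int_y^{2y_0}h\bigr)$. It is concave and
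nondecreasing. Hence \eqref{W.G} is at most $\frac12a\phi''+\beta_1\phi'$. This
is bounded above by $-\beta_1$ for $y\ge\iota$, and by
$\beta_1(e^{2\beta_1s(0)}-1)$ for all $y$. Thus
$$
0\le\E\phi(Y_\zeta)\le
\beta_1\E\int_0^\zeta\bigl(e^{2\beta_1s(0)}\one_{Y<\iota}-1\bigr)\,dt.
$$
Now let $\iota\to0$.

(ii) Take $\phi(0)=\phi'(0)=0$ and $\phi''=2h$, where $h$ is continuous and
$0\le h\le\one_{(0,\eta)}/R$. Then \eqref{W.G} is at least $R(y)h(y)$, and
$\phi(2y_0)\le4y_0\int_0^\eta dy/R$. Let $h$ increase to $\one_{(0,\eta)}/R$.

(iii) Apply $\cG_\ve$ to $((\rho(x)-\rho(\tilde x))^2+\iota^2)^{1/2}$. The
second order term is nonnegative by convexity. Letting $\iota\to0$, we get
$\E|\Delta_\zeta|\ge\E\int_0^\zeta J\,dt$ with
$$
J:=\ve^{-1}\bigl(|\Delta+\ve\beta(X)|+|\Delta-\ve\beta(\tX)|-2|\Delta|\bigr).
$$
The triangle inequality gives $J\ge-|\beta(X)-\beta(\tX)|$, and $J\ge2\beta_0$
if $\Delta=0$.
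\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-I.W}]
By (P3), $(X^\ve,\tX^\ve)$ converges along a sequence $\ve\to0$ to a pair
starting at $(x_0,x_0)$. Assume that its members coincide. Then
$\sup_{t\le1}|X_t^\ve-\tX_t^\ve|\to0$ in probability, so the right side of (iii)
tends to zero. Since
$$
\one_{Y=0}\le\one_{\Delta=0}+\one_{0<\tY<\eta}+\one_{|\Delta|\ge\eta},
$$
Lemma~\ref{lem-W} yields
$e^{-2\beta_1s(0)}\liminf\E\zeta\le4y_0\int_0^\eta dy/R$. This is impossible for
small $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-I.DB}]
Here $a\sim\rho^{2r}$ near $\pO$ and $\beta=g(1)$ on $\pO$. So
Theorem~\ref{thm-I.W} covers initial points on the sphere. A solution from an
interior point reaches the sphere with positive probability, by interior
nondegeneracy and Feller's test for $|X|$. At the hitting time we continue it by
an independent copy of the pair just constructed, moved to the hitting point by
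an orthogonal map.

Extend the noise by zero and $g$ by $g(1)$ outside the ball. Solutions of the
extended equation which start in the ball stay there. For $n\ge2$ uniqueness in
law holds by \cite[Theorem~1.2]{DeB04}. By Cherny's theorem \cite{Cher02},
uniqueness in law and the existence of a strong solution together imply pathwise
uniqueness. Hence no strong solution exists.
\end{proof}

\section{The Cylindrical End}\label{sec-C}
From now on we consider \eqref{I.ball}. Until the final proof we assume
$$
\bullet\quad n\ge2,\text{ and $R$ is admissible and strong.}
$$
By $C\ge1$ we denote constants which depend only on $n$, $c$, and $R$. For
stochastic calculus and local times we refer to \cite{RY99}.

Set $Y:=1-|X|$ and $\theta:=X/|X|$. Away from the origin,
$$
dY=-\sqrt{R(Y)}\,\theta\cdot dB+\beta(Y)\,dt,\qquad
\beta(y):=c(1-y)-\frac{(n-1)R(y)}{2(1-y)}.
$$
Put $\ell(y):=R(y)/y$. We fix $y_0\le1/2$ such that, on $(0,y_0]$,
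$$
\alpha\le yR'/R\le1,\qquad\ell\ge4c,\qquad c/2\le\beta\le c.
$$
Thus $R$ increases and $\ell$ does not increase there. On $(0,y_0]$ define
\begin{align*}
w(y)&:=\exp\Bigl(-\int_y^{y_0}\frac{2\beta}R\,dz\Bigr),&
p(y)&:=\int_0^y\frac{dz}{w(z)},\\
U(y)&:=\int_y^{y_0}w(z)\,\frac{dz}z,&
\omega(y)&:=\int_0^y\frac{U(z)}{w(z)}\,dz.
\end{align*}
If $\phi'$ is Lipschitz continuous on $[0,y_0]$ and $\phi'(0)=0$, then It\^o's
formula applies to $\phi(Y)$ while $Y\le y_0$. The drift is $\cA\phi(Y)$, where
\begin{equation}\label{C.A}
\cA\phi=\frac R{2w}(w\phi')'\ \text{ on }(0,y_0],\qquad\cA\phi(0)=0.
\end{equation}
Finally, put
$$
\lambda:=2^{2-n},\qquad G_k:=1+\lambda+\dots+\lambda^{k-1}.
$$
Then $G_k=k$ for $n=2$, and $1\le G_k\le2$ for $n\ge3$.

\begin{lemma}\label{lem-C.w}
{\rm(i)} The function $w$ increases from $0$ to $1$, and $w(y)/\sqrt y$ does not
increase. The functions $p$ and $\omega$ are finite and tend to zero as $y\to0$.
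Moreover, $p(y)\ge y$.

{\rm(ii)} Given $\mu>0$, define $y_k$ by $w(y_k)=2^{-\mu k}$, $k\ge1$. Then
\eqref{I.test} holds iff $\sum_kG_k/U(y_k)=\infty$.
\end{lemma}
\begin{proof}
Since $2(\beta-c)/R$ is bounded, $w\sim e^{-2cs}$. Also
$0<yw'/w=2\beta/\ell\le1/2$. Hence $1/w\le\sqrt{y_0/y}$ and $U\le\log(y_0/y)$,
which gives (i).

Next, $U\sim W$ near zero and $s(y_k)=\mu k(\log2)/2c+O(1)$. In the variable
$s$, the integral \eqref{I.test} equals $\int_0^\infty(1+s)\,ds/W$ for $n=2$ and
$\int_0^\infty ds/W$ for $n\ge3$. As $W$ increases with $s$, (ii) follows.
\end{proof}

Let $(X,\tX)$ be a pair. As long as $Y,\tY\le y_0$, we write
\begin{gather*}
\Delta:=Y-\tY,\quad S:=Y+\tY,\quad M:=Y\vee\tY,\quad
\vartheta:=|\theta-\tilde\theta|,\\
q:=\sqrt{R(Y)}-\sqrt{R(\tY)},\qquad
\xi_\pm:=\sqrt{R(Y)}\,\theta\pm\sqrt{R(\tY)}\,\tilde\theta.
\end{gather*}
Then
$$
d\Delta=-\xi_-\cdot dB+\bigl(\beta(Y)-\beta(\tY)\bigr)dt,\qquad
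dS=-\xi_+\cdot dB+\bigl(\beta(Y)+\beta(\tY)\bigr)dt.
$$
The identity $|A\theta-\tilde A\tilde\theta|^2=(A-\tilde A)^2+A\tilde A\vartheta^2$
shows that
\begin{equation}\label{C.id}
q^2\le|\xi_-|^2\le q^2+R(M)\vartheta^2,\qquad
|X-\tX|^2=\Delta^2+|X|\,|\tX|\,\vartheta^2.
\end{equation}
If $S>0$, we set $z:=\Delta/S=\tanh\bigl(\frac12\log(Y/\tY)\bigr)$. For
$|z|\le1/2$, the quantity $z^2+\vartheta^2$ is comparable to the squared distance
of $X$ and $\tX$ in the metric $dy^2/y^2\oplus g_{\pO}$.

\begin{lemma}\label{lem-C.g}
Suppose $0<M\le y_0$. Then
\begin{itemize}
\item[\rm(i)] $|\beta(Y)-\beta(\tY)|\le C|q|$ and $q^2\le R(M)\Delta^2/M^2$;
\item[\rm(ii)] if $|z|\ge1/2$, then $|\Delta|\ge2M/3$ and $q^2\ge R(M)/C$;
\item[\rm(iii)] if $|z|\le1/2$, then
$|\xi_--z\xi_+|^2\ge S\ell(M)(z^2+\vartheta^2)/C$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $Y=M$. Since $R'\ge4c\alpha$, we have
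$|\Delta|\le C|R(Y)-R(\tY)|\le C|q|$. This gives the first part of (i). The
second one follows from $R(\tY)\ge R(Y)\tY/Y$. In case (ii), $\tY\le Y/3$ and so
$R(\tY)\le3^{-\alpha}R(Y)$.

In case (iii), $S/4\le\tY\le Y\le3S/4$ and
$\xi_--z\xi_+=A\theta-\tilde A\tilde\theta$, where
$$
A=\frac{2\tY\sqrt{Y\ell(Y)}}S,\qquad
\tilde A=\frac{2Y\sqrt{\tY\ell(\tY)}}S\ge\frac{2Y\sqrt{\tY\ell(Y)}}S.
$$
Therefore
$$
\tilde A-A\ge\frac{2\sqrt{Y\tY\ell(Y)}}S\bigl(\sqrt Y-\sqrt{\tY}\,\bigr)
\ge\tfrac14\sqrt{S\ell(Y)}\,z,
$$
and $A\tilde A\ge A^2\ge S\ell(Y)/8$.
\end{proof}

\section{Dyadic Stages}\label{sec-D}
For a pair, put $D_t:=e^{ct}(X_t-\tX_t)$. Then $dD=e^{ct}q\,dB$, the definition
of $q$ being valid in the whole ball. Hence, on an enlarged probability space,
$$
D_t=\hat B\Bigl(\int_0^te^{2ct'}q^2\,dt'\Bigr),
$$
where $\hat B$ is an $n$-dimensional Brownian motion for the time-changed
filtration. Since $n\ge2$, the process $D$ cannot reach zero from a nonzero
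value.

Let $\zeta\le1$ be a stopping time with $M\le y_0$ on $[0,\zeta]$. A
\emph{stage of level} $k\ge1$ begins at a stopping time $\tau<\zeta$ with
$|D_\tau|=\ve:=2^{-k}$. It ends at
$$
\tau':=\zeta\wedge\inf\{\,t\ge\tau\ ;\ |D_t|\notin(\ve/2,2\ve)\,\}.
$$
If $\tau'<\zeta$, the next stage begins at $\tau'$. We write $\E_\tau$ and
$\PP_\tau$ for conditioning on $\cF_\tau$, and
$[Z]_\tau^{\tau'}:=Z_{\tau'}-Z_\tau$.

\begin{lemma}\label{lem-D}
{\rm(i)} During a stage, $|\Delta|\le2\ve$ and $\vartheta\le4\ve$. If $S>0$,
then $z^2+\vartheta^2\ge\ve^2/C$. Moreover,
$$
\E_\tau\int_\tau^{\tau'}|\beta(Y)-\beta(\tY)|\,dt
\le C\ve\bigl(\E_\tau(\tau'-\tau)\bigr)^{1/2}.
$$

{\rm(ii)} The levels of successive stages form a finite initial segment of a
random walk, defined by $\hat B$. It steps from $k$ to $k-1$ with probability
$1/(1+\lambda)$, and to $k+1$ otherwise. If $k>k_0\ge1$ and the walk starts at
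a level $N>k_0$, then the expected number of its visits to $k$ before it reaches
$k_0$ is at most $2G_k$.
\end{lemma}
\begin{proof}
The pointwise bounds follow from \eqref{C.id}, since $|X|,|\tX|\ge1/2$ and
$S\le1$. It\^o's formula for $|D|^2$ gives
$\E_\tau\int_\tau^{\tau'}q^2\,dt\le4\ve^2$. Now use Lemma~\ref{lem-C.g}(i) and
the Cauchy--Schwarz inequality.

The transition probabilities are obtained from the harmonic functions $\log|x|$
and $|x|^{2-n}$. There are finitely many stages, because $D$ is continuous and
does not return to zero. From $k$, the walk reaches $k_0$ before it returns with
probability $1/((1+\lambda)G_{k-k_0})$. This gives the last bound.
\end{proof}

\section{Separation of Solutions}\label{sec-S}
In this section we define $y_k$ by $w(y_k)=2^{-k/2}$ and set $U_k:=U(y_k)$.

\begin{lemma}\label{lem-S.m}
For a stage of level $k$,
$$
\E_\tau\int_\tau^{\tau'}\ell(M)\one_{S>0,\,|z|\le1/2}\,dt
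\le C\bigl(1+k\,\E_\tau(\tau'-\tau)\bigr).
$$
\end{lemma}
\begin{proof}
Let $f(0)=f'(0)=0$ and $f''(z)=1/(z^2+\ve^2)$. For $|z|\le1$,
$$
|f'|\le2/\ve,\qquad0\le f\le2|z|/\ve,\qquad
|f-zf'|=\tfrac12\log(1+z^2/\ve^2)\le k.
$$
For $\iota>0$ put $z_\iota:=\Delta/(S+\iota)$ and $F:=(S+\iota)f(z_\iota)$. Then
$0\le F\le4$ during the stage. The drift of $F$ is
$$
f'(z_\iota)\bigl(\beta(Y)-\beta(\tY)\bigr)
+\bigl(f(z_\iota)-z_\iota f'(z_\iota)\bigr)\bigl(\beta(Y)+\beta(\tY)\bigr)
+\frac{|\xi_--z_\iota\xi_+|^2}{2(S+\iota)(z_\iota^2+\ve^2)}.
$$
By Lemma~\ref{lem-D}(i), the expected integral of the last term is at most
$C(1+k\,\E_\tau(\tau'-\tau))$. Let $\iota\to0$ and use Fatou's lemma. On
$\{S>0,\ |z|\le1/2\}$ the limit of this term is at least $\ell(M)/C$, by Lemmas
\ref{lem-C.g}(iii) and \ref{lem-D}(i).
\end{proof}

\begin{lemma}\label{lem-S.p}
For a stage of level $k$,
$$
\E_\tau[p(M)]_\tau^{\tau'}\le
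C\Bigl(\frac1{U_k}+2^{-k/2}+\frac k{U_k}\,\E_\tau(\tau'-\tau)\Bigr).
$$
\end{lemma}
\begin{proof}
(1) Let $L^x$ be the local time of $\Delta$ at $x$, accumulated during the
stage. Tanaka's formula and Lemma~\ref{lem-D}(i) give $\E_\tau L^x\le C\ve$ for
all $x$. On $\{|z|>1/2,\ M>y_k\}$ we have $2y_k/3\le|\Delta|\le y_0$ and
$\ell(M)\le C|\xi_-|^2/|\Delta|$, by Lemma~\ref{lem-C.g}(ii) and \eqref{C.id}.
The occupation times formula thus yields
$$
\E_\tau\int_\tau^{\tau'}\ell(M)\one_{|z|>1/2,\,M>y_k}\,dt
\le C\ve\log\frac{3y_0}{2y_k}\le C\bigl(1+2^{-k/2}U_k\bigr).
$$
Here we used $U_k\ge w(y_k)\log(y_0/y_k)$.

(2) Define $\phi$ by $\phi(0)=0$ and $w\phi'=(1-U/U_k)^+$. Then
$$
\cA\phi=\frac{\ell\,\one_{(y_k,y_0]}}{2U_k},\qquad
0\le\phi'\le2^{k/2},\qquad
0\le p-\phi\le\frac{\omega(y_0)}{U_k}.
$$
Since $M=\tY+\Delta^+$, we have
$dM=\one_{\Delta>0}\,dY+\one_{\Delta\le0}\,d\tY+\frac12\,dL^0$. Hence
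$$
\E_\tau[\phi(M)]_\tau^{\tau'}\le
\frac1{2U_k}\,\E_\tau\int_\tau^{\tau'}\ell(M)\one_{M>y_k}\,dt
+2^{k/2}\,\E_\tau L^0.
$$
We insert Lemma~\ref{lem-S.m} and step (1), and replace $\phi$ by $p$.
\end{proof}

\begin{theorem}\label{thm-S}
Suppose \eqref{I.test} fails, and let $|x_0|=1$. There is a pair starting at
$(x_0,x_0)$ such that, almost surely, $X$ and $\tX$ coincide on no interval
$[0,t]$ with $t>0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-C.w}(ii), $\sum G_k/U_k<\infty$. As $U_k$ increases, this
implies $k/U_k\to0$. Therefore
$$
\Gamma(k_0):=\sum_{k>k_0}G_k\Bigl(\frac1{U_k}+2^{-k/2}\Bigr)
+\sup_{k>k_0}\frac k{U_k}\to0\quad\text{as }k_0\to\infty.
$$
For each $N$ take a pair starting at $(x_0,x_N)$, where $|x_N|=1$ and
$|x_0-x_N|=2^{-N}$. For $k_0<N$ put
$$
\zeta:=1\wedge\inf\{\,t\ ;\ M_t=y_0\,\},\qquad
T:=\inf\{\,t\ ;\ |D_t|=2^{-k_0}\,\}.
$$
We sum Lemma~\ref{lem-S.p} over the stages which begin before $\zeta\wedge T$.
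Since $p$ is bounded and $p(M_0)=0$, Lemma~\ref{lem-D}(ii) gives
$$
\frac c2\,\E(\zeta\wedge T)\le\E Y_{\zeta\wedge T}
\le\E\,p(M_{\zeta\wedge T})\le C\Gamma(k_0).
$$
From $\beta\le c$ we get $\PP(\zeta\le t)\le2ct/y_0$ for $0<t<1$. Consequently,
$$
\PP\Bigl(\sup_{[0,t]}|D|\ge2^{-k_0}\Bigr)\ge1-Ct-C\Gamma(k_0)/t.
$$
By (P3), our pairs converge along a sequence $N\to\infty$ to a pair starting at
$(x_0,x_0)$. The event above is closed, so the estimate holds for the limit and
all $k_0$. Let first $k_0\to\infty$ and then $t\to0$.
\end{proof}

\section{Pathwise Uniqueness}\label{sec-U}
Now we define $y_k$ by $w(y_k)=2^{-k}$ and set $a_k:=1/(3+U(y_k))$.
Lemma~\ref{lem-C.w}(i) shows that $y_k\le4^{-k}$.

Consider a pair with $X_0=\tX_0=x_0$, where $x_0$ is a possibly random point of
the unit sphere. For $0<\delta\le y_0$ let
$$
\zeta:=\delta\wedge\inf\{\,t\ ;\ |X_t-x_0|\vee|\tX_t-x_0|=\delta\,\}.
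$$
If $\chi$ is nondecreasing, Lipschitz continuous, and zero near $0$, then
$\phi:=\int_0^{\,\cdot}\chi/w$ satisfies $\cA\phi\ge0$. Letting $\chi$ increase
to $1$, we see that $p(Y)+p(\tY)$, stopped at $\zeta$, is a bounded continuous
submartingale. We denote by $\Lambda$ the continuous increasing process in its
Doob--Meyer decomposition. It is finite and $\Lambda_0=0$.

For a stage of level $k$ put
$$
\upsilon:=\tau'\wedge
\inf\{\,t\ge\tau\ ;\ \Lambda_t-\Lambda_\tau\ge\delta a_k\,\}.
$$

\begin{lemma}\label{lem-U.d}
There is a function $\eta$, depending only on $n$, $c$, and $R$, with
$\eta(\delta)\to0$ as $\delta\to0$ and the following property. If
$\ve=2^{-k}\le\delta$, then
$$
\E_\tau\bigl(|\Delta_{\tau_2}|-|\Delta_{\tau_1}|\bigr)\le\eta(\delta)\ve
$$
for all stopping times $\tau\le\tau_1\le\tau_2\le\upsilon$.
\end{lemma}
\begin{proof}
(1) Put $\varrho:=(\ve^2S^2+y_k^2)^{1/2}$ and $V:=(\Delta^2+\varrho^2)^{1/2}$.
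Then
\begin{equation}\label{U.V}
0\le V-|\Delta|\le\varrho\le3\delta\ve.
\end{equation}
The process $V$ is the length of the vector $(\Delta,\ve S,y_k)$. The component
of $(1,0,0)$ orthogonal to this vector has length $\varrho/V$. So the second
order term in It\^o's formula for $V$ is at most
$$
\frac{\varrho^2}{V^3}|\xi_-|^2+\frac{\ve^2}V|\xi_+|^2.
$$
This vanishes if $M=0$. Otherwise \eqref{C.id} and Lemmas \ref{lem-C.g}(i) and
\ref{lem-D}(i) bound it by
$$
\min\Bigl(\varrho,\frac{M^2}\varrho\Bigr)\frac{\ell(M)}M
+C\,\frac{\ve^2M\ell(M)}\varrho\le C(\ell H)(M),
$$
where
$$
H(y):=
\begin{cases}
y/y_k,&y\le y_k,\\
\ve+y_k/y,&y>y_k,
\end{cases}
\qquad(\ell H)(0):=0.
$$
The first order terms are bounded by $|\beta(Y)-\beta(\tY)|+2c\ve$. Using
Lemma~\ref{lem-D}(i) and $\zeta\le\delta$, we obtain
\begin{equation}\label{U.VV}
\E_\tau[V]_{\tau_1}^{\tau_2}\le C\ve\sqrt\delta
+C\,\E_\tau\int_\tau^\upsilon\bigl((\ell H)(Y)+(\ell H)(\tY)\bigr)\,dt.
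\end{equation}

(2) By Lemma~\ref{lem-C.w}(i), $w\le\ve$ on $(0,y_k]$ and
$w(y)\le\ve\sqrt{y/y_k}$ for $y\ge y_k$. Hence
\begin{equation}\label{U.H}
\int_y^{y_0}Hw\,\frac{dz}z\le\ve\bigl(3+U(y\vee y_k)\bigr).
\end{equation}
In particular, $m:=\int_0^{y_0}Hw\,dz/z\le\ve/a_k$. Define $\psi$ by
$\psi(0)=0$ and $w\psi'(y)=2\int_0^yHw\,dz/z$. For $y\le y_k$ we have
$\psi'\le2y/y_k$. Since $\psi''=2H/y-(w'/w)\psi'$ and $w'/w\le1/(2y)$, the
function $\psi'$ is Lipschitz continuous. By \eqref{C.A} and \eqref{U.H},
$$
\cA\psi=\ell H,\qquad0\le2mp-\psi\le2\ve(3p+\omega).
$$
So the last expectation in \eqref{U.VV} equals
\begin{align*}
\E_\tau[\psi(Y)+\psi(\tY)]_\tau^\upsilon
&\le2m\,\E_\tau[\Lambda]_\tau^\upsilon
+4\ve\bigl(3p(\delta)+\omega(\delta)\bigr)\\
&\le\ve\bigl(2\delta+12p(\delta)+4\omega(\delta)\bigr).
\end{align*}
Together with \eqref{U.V} and \eqref{U.VV}, this proves the claim.
\end{proof}

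\begin{lemma}\label{lem-U.s}
There are $\delta,c_0>0$, depending only on $n$, $c$, and $R$, such that each
stage with $\ve\le\delta$ satisfies
$$
\PP_\tau\bigl(\ve/2<|D_\upsilon|<2\ve\bigr)\ge c_0.
$$
\end{lemma}
\begin{proof}
We have $\Delta=-(X-\tX)\cdot(X+\tX)/(|X|+|\tX|)$. By the definition of $\zeta$,
it follows that
$$
|\Delta+D\cdot x_0|\le C\delta\ve\le\ve/8
$$
during the stage, provided $\delta$ is small.

Consider $\hat B$ from the beginning of the stage on. Let $\mathcal E$ be the
event that it visits $\{x\cdot x_0>\ve/4\}$ and afterwards
$\{x\cdot x_0<-\ve/4\}$, before it leaves the annulus $\{\ve/2<|x|<2\ve\}$. The
annulus is connected. Hence scaling, the support theorem, and compactness of the
sphere give $\PP_\tau(\mathcal E)\ge2c_0$ with $c_0=c_0(n)>0$.

Let $\tau_1$ be the first time after $\tau$ at which $\Delta=0$. Let $\tau_2$ be
the first time after $\tau_1$ at which $|\Delta|=\ve/8$. Both are truncated at
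$\upsilon$. Then $|\Delta_{\tau_2}|-|\Delta_{\tau_1}|\ge0$. This difference
equals $\ve/8$ if $\mathcal E$ occurs and $|D_\upsilon|\in\{\ve/2,2\ve\}$. By
Lemma~\ref{lem-U.d}, the conditional probability of the latter event is at most
$8\eta(\delta)$. We fix $\delta$ with $8\eta(\delta)\le c_0$.
\end{proof}

\begin{theorem}\label{thm-U}
If \eqref{I.test} holds, then pathwise uniqueness holds for \eqref{I.ball}.
\end{theorem}
\begin{proof}
(1) Assume that the members of some pair with $X_0=\tX_0$ differ with positive
probability. We condition on this event and restart at the stopping time
$\inf\{\,t\ ;\ X_t\ne\tX_t\,\}$. This gives a pair with $X_0=\tX_0=x_0$ whose
members coincide on no interval $[0,t]$ with $t>0$. The coefficients are locally
Lipschitz continuous in the open ball, so $|x_0|=1$ a.s. We take $\delta$ from
Lemma~\ref{lem-U.s}. Since $\zeta>0$, it suffices to show that $D=0$ on
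$[0,\zeta)$.

(2) Fix $k_0<N$ with $2^{-k_0}\le\delta$, and put $c_1:=c_0\delta/2$. Define
$v_k:=1$ for $k\ge N$ and, recursively,
$$
v_{k-1}-v_k:=\lambda(v_k-v_{k+1})+c_1a_k,\qquad k_0<k\le N.
$$
Then $v_k\ge1$ and
\begin{equation}\label{U.v}
\frac{v_{k-1}+\lambda v_{k+1}}{1+\lambda}\le v_k+c_1a_k\quad(k>k_0),\qquad
v_{k_0}=1+c_1\sum_{k_0<k\le N}G_{k-k_0}a_k.
\end{equation}

(3) Let $t_0$ be the first time at which $|D|=2^{-N}$, truncated at $\zeta$.
Let $t_1,t_2,\dots$ be the ends of the ensuing stages. If $t_j<\zeta$ and
$|D_{t_j}|=2^{-k}$, we put $Z_j:=e^{-\Lambda_{t_j}}v_k$. If $t_j=\zeta$, we put
$Z_j:=0$. The sequence is stopped when the level $k_0$ is reached.

Consider a stage of level $k>k_0$ with $\tau=t_j$, and let $k'$ be the next
position of the walk in Lemma~\ref{lem-D}(ii). In all cases
$Z_{j+1}\le e^{-\Lambda_\tau}v_{k'}$. On the event in Lemma~\ref{lem-U.s},
either $\tau'=\zeta$ or $[\Lambda]_\tau^{\tau'}\ge\delta a_k$. There
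$$
Z_{j+1}\le e^{-\Lambda_\tau}e^{-\delta a_k}v_{k'}
\le e^{-\Lambda_\tau}(v_{k'}-\delta a_k/2).
$$
Hence \eqref{U.v} gives
$$
\E_\tau Z_{j+1}\le e^{-\Lambda_\tau}
\Bigl(\frac{v_{k-1}+\lambda v_{k+1}}{1+\lambda}-c_1a_k\Bigr)\le Z_j.
$$
Thus $(Z_j)$ is a nonnegative supermartingale with $Z_0\le1$. With
$T:=\inf\{\,t\ ;\ |D_t|=2^{-k_0}\,\}$, optional stopping yields
$$
\E\bigl(e^{-\Lambda_\zeta}\one_{T<\zeta}\bigr)\le1/v_{k_0}.
$$
By Lemma~\ref{lem-C.w}(ii), $\sum G_ka_k=\infty$. So $v_{k_0}\to\infty$ as
$N\to\infty$. Since $\Lambda_\zeta$ is finite, $\PP(T<\zeta)=0$. This holds for
all large $k_0$, and the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-I.T}]
If $R$ is weak, then $s$ is bounded and $W\ge1$, so \eqref{I.test} fails. By
Theorem~\ref{thm-I.W}, pathwise uniqueness fails as well.

Let $R$ be strong. For $n\ge2$ we apply Theorems \ref{thm-S} and \ref{thm-U}.
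For $n=1$, condition \eqref{I.test} holds. The second estimate in
Lemma~\ref{lem-C.g}(i) does not involve $n$, and it gives
$q^2\le\ell(M)|\Delta|\le R(|\Delta|)$ near the end points. In the interior the
noise is locally Lipschitz continuous. Hence pathwise uniqueness follows from the
theorem of Yamada and Watanabe \cite{YW71}.
\end{proof}

\end{document}
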